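\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defa}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\dist}{dist}
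\DeclareMathOperator{\tr}{tr}

\title{Norms of eigenfunctions on graph covers at all energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{large graphs, delocalization, $p$-norms of eigenfunctions, lifts, singular energies.}

\begin{document}

\begin{abstract}
We study eigenfunctions of Schr\"odinger operators on finite graphs with a given universal cover. At every energy which is not an eigenvalue of the cover, we bound the supremum norm by the inverse square root of the injectivity radius, once this radius is large. The constant depends neither on the energy nor on the potential. The exponent is optimal and the excluded energies cannot be restored. Away from finitely many singular energies, we obtain the same decay for all $\ell^p$-norms with $p>2$, and in the bulk we prove a non-localization estimate of Brooks--Lindenstrauss type.
\end{abstract}

\maketitle

\section{Introduction}

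An eigenfunction on a large graph is called delocalized if its mass is spread over many vertices. This can be measured by its $\ell^p$-norms, or by the size of the sets which carry a given fraction of its mass. A basic question is how much delocalization is forced by the absence of short cycles.

The line gives a first idea of what to expect. Any solution of $u(k+1)+u(k-1)=\lambda u(k)$ on $\Z$ satisfies
\begin{equation}\label{e:line}
|u(0)|^2\le \frac{C}{r}\sum_{|k|\le r}|u(k)|^2\,.
\end{equation}
The constant is the same for all real $\lambda$, whether $\lambda$ lies inside the spectrum $[-2,2]$, at one of its edges, or outside. Our main purpose is to prove \eqref{e:line} on the universal cover of any finite graph without leaves, with any potential.

For regular graphs without potential, the situation is well understood. Brooks and Lindenstrauss \cite{BL} showed that a set carrying a fixed fraction of the mass is exponentially large in the girth. Ganguly and Srivastava \cite{GS} found the right dependence on this fraction, up to a constant in the exponent. Brooks and Le Masson \cite{BLM} estimated the $\ell^p$-norms for all $p>2$; see also \cite{Gei} for supremum norms.

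Irregular graphs with potentials were treated by Le Masson and Sabri \cite{LMS}. Let $\ell_G$ be the largest radius at which every ball of $G$ has at most one cycle. Their main result \cite[Theorem 1.3]{LMS} states that a normalized eigenfunction whose eigenvalue lies inside a spectral band of the universal cover satisfies
\begin{equation}\label{e:lms}
\|\psi_\lambda\|_\infty\le 8Dz_\lambda^{-4}\,\ell_G^{-1/2}\,.
\end{equation}
Here $D$ is the maximal degree and $z_\lambda$ is the smallest of the quantities $|\Im\zeta_e(\lambda+\ii0)|$ defined below. The bound degenerates when $z_\lambda\to0$ and says nothing at the endpoints of the bands. Their exponential bound outside the spectrum degenerates at these endpoints too. If all degrees are at least $3$, they also obtain $\|\psi_\lambda\|_p\lesssim \ell_G^{-1/2}$ inside the bands for $p>4$, and a lower bound on the support. They leave open the endpoints, the range $2<p\le4$, and exponential lower bounds for sets other than the support.

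Much stronger bounds hold with high probability on random graphs. We refer to \cite{HY} for random regular graphs, and to Huang and Xu \cite{HX}, who prove complete delocalization on random lifts of minimal degree at least $3$, away from the singular energies of the cover. The results below are deterministic, and the first one includes singular energies.

\subsection{Main results}
All graphs are simple and connected. Fix a finite graph $G_1=(V_1,E_1)$ of minimal degree at least $2$ and a potential $W_1:V_1\to\R$. Let $(\cT,\cW)$ be the universal cover and $H_\cT=\cA_\cT+\cW$, where $\cA$ denotes the adjacency operator. Throughout, $(G,W)$ is any finite graph whose universal cover is $(\cT,\cW)$, for instance a lift of $(G_1,W_1)$. We write $\pi:\cT\to G$ for the covering map and $H_G=\cA_G+W$. We use
\begin{itemize}
\item the injectivity radius $\rho_G(x)$, which is the largest $r$ such that the ball $B_G(x,r)$ is a tree, and $\rho_G=\min_x\rho_G(x)$,
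\item the radius $\ell_G\ge\rho_G$ defined above,
\item the set $\fP$ of eigenvalues of $H_\cT$, which is finite \cite{BGM}.
\end{itemize}
For $\lambda\notin\fP$ we put $\cL(\lambda)=\log\big(2+\dist(\lambda,\fP)^{-1}\big)$, so that $\cL=\log2$ if $\fP=\emptyset$.

\begin{thm}\label{thm:main}
There is $C_0=C_0(G_1,W_1)$ with the following property. Let $H_G\psi_\lambda=\lambda\psi_\lambda$ with $\|\psi_\lambda\|_2=1$ and $\lambda\notin\fP$. Then at every vertex $x$ with $\rho_G(x)\ge C_0\,\cL(\lambda)$,
\[
|\psi_\lambda(x)|\le\frac{100\,|E_1|}{\sqrt{\rho_G(x)}}\,.
\]
\end{thm}

No assumption is made on the Green function. The potential and the energy only affect the radius from which the estimate holds. If $G_1$ is regular, then $\fP=\emptyset$ for every potential \cite{Ao,BGM}, so the theorem applies uniformly to \emph{all} eigenfunctions.

The usual way to prove such a bound is to compare $|\psi_\lambda(x)|^2$ with the spectral measure of $H_\cT$ in a window of length $1/\rho_G$. This requires a bounded spectral density, which can fail even when $\fP=\emptyset$. For example, on a regular tree with potential $0$ and $1$ on the two colour classes, the density has an inverse square root singularity at $0$; see \cite[Section 7]{ABS}.

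\begin{rem}
The set $\fP$ must be excluded for every $(G_1,W_1)$. By \cite[Section 3]{BGM}, any $\lambda\in\fP$ is an eigenvalue of multiplicity at least $n$ on each $n$-lift $G$. The projection $\Pi$ on this eigenspace thus has a diagonal entry $\Pi(x,x)\ge1/|V_1|$. Normalizing $\Pi\delta_x$ gives an eigenfunction with $\|\psi_\lambda\|_\infty^2\ge 1/|V_1|$, whatever the girth.
\end{rem}

Using $\|\psi_\lambda\|_p\le\|\psi_\lambda\|_\infty^{1-2/p}$, we deduce

\begin{cor}\label{cor:p}
If $\lambda\notin\fP$ and $\rho_G\ge C_0\,\cL(\lambda)$, then for $2<p\le\infty$,
\[
\|\psi_\lambda\|_p\le(100\,|E_1|)^{1-\frac2p}\,\rho_G^{\frac1p-\frac12}\,.
\]
\end{cor}

In this generality, the exponent is optimal for every $p$, and $\rho_G$ cannot be replaced by $\ell_G$; see Proposition~\ref{prp:example}. Both improvements become possible after removing finitely many energies, which we now describe.

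Let $B$ be the set of directed edges of $G_1$. Given $e\in B$, lift it to an edge $(v,w)$ of $\cT$. The \emph{cone} $\cC_e$ is the set of vertices whose path to $v$ passes through $w$. For $z\in\C^+=\{\Im z>0\}$, put
\[
\zeta_e(z)=-(H_{\cC_e}-z)^{-1}(w,w)\,,
\]
where $H_{\cC_e}$ is the restriction of $H_\cT$ to the cone. These functions are algebraic \cite{ABS,AS}.

\begin{defa}
A point $\lambda$ of the spectrum $\sigma(H_\cT)$ is \emph{singular} if some $\zeta_e(z)$ is unbounded as $z\to\lambda$. It lies in the \emph{bulk} if all the limits $\zeta_e(\lambda+\ii0)$ are finite and non-real.
\end{defa}

There are finitely many singular energies. If $G_1$ is not a cycle, the bulk contains the open bands on which \eqref{e:lms} is proved, and these cover $\sigma(H_\cT)$ up to a finite set \cite[Theorem 2.2]{LMS}. A band edge at which the $\zeta_e$ stay finite is not singular.

\begin{thm}\label{thm:p}
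Assume that $G_1$ is not a cycle, and let $I\subset\R$ be a compact set without singular energies. Let $H_G\psi_\lambda=\lambda\psi_\lambda$ with $\|\psi_\lambda\|_2=1$ and $\lambda\in I$, and let $\Lambda$ be any non-empty set of vertices.
\begin{enumerate}[\rm (1)]
\item \emph{($p$-norms).} We have
\begin{equation}\label{e:log2}
\|\chi_\Lambda\psi_\lambda\|_2^2\le C\,\frac{(1+\log|\Lambda|)^2}{\ell_G}\,,
\end{equation}
and for every $2<p\le\infty$,
\[
\|\psi_\lambda\|_p\le\frac{C_p}{\sqrt{\ell_G}}\,.
\]
\item \emph{(Non-localization).} If $I\cap\sigma(H_\cT)$ is contained in the bulk, then
\begin{equation}\label{e:log1}
\|\chi_\Lambda\psi_\lambda\|_2^2\le C\,\frac{1+\log|\Lambda|}{\ell_G}\,.
\end{equation}
\end{enumerate}
The constant $C$ depends only on $(G_1,W_1,I)$, and $C_p$ depends also on $p$.
\end{thm}

Part (1) extends \cite[Theorem 1.6]{LMS} from $p>4$ to $p>2$ and from minimal degree $3$ to minimal degree $2$. It is also uniform across non-singular band edges. Part (2) says that a set of mass $\varepsilon$ has at least $e^{c\varepsilon\ell_G-1}$ vertices, whereas \cite[Corollary 1.5]{LMS} gives $c\varepsilon\ell_G$ vertices in the bulk. The dependence on $\varepsilon\ell_G$ is the one obtained for regular graphs in \cite{GS}, where it is shown to be optimal up to the constant $c$.

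\subsection{Sequences of graphs}
None of the constants depends on $G$, so the estimates are uniform along any sequence of lifts of $(G_1,W_1)$. On a sequence of logarithmic girth, Theorem~\ref{thm:main} gives $\|\psi_\lambda\|_\infty\lesssim(\log|G|)^{-1/2}$ for all eigenvalues at distance at least $|G|^{-c}$ from $\fP$, for some $c>0$. On a sequence with $\ell_G\ge c\log|G|$, which is the typical case \cite{Bo}, a bulk eigenfunction needs at least $e^{-1}|G|^{c'\varepsilon}$ vertices to collect a mass $\varepsilon$.

\subsection{Further remarks}
\begin{itemize}
\item To prove Theorem~\ref{thm:main}, we compute the best constant in the analogue of \eqref{e:line} by a recursion on quadratic forms. This recursion is a version of Gaussian belief propagation, and we follow it through its Bethe functional; see \cite{YFW} for this notion. Scalar functionals of this type, attached to the resolvent of $H_\cT$, appear in \cite{BBGSS,Wat}. The use of a decreasing potential is modelled on the analysis of Sinkhorn's algorithm \cite{LSW}, for which a rate $1/r$ in degenerate cases was obtained in \cite{Wang}. The key step here is Proposition~\ref{prp:koebe}. It applies Koebe's theorem to an inverse branch of a rational function, a device due to Smale \cite{Sm}.
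\item The proof of \eqref{e:log1} uses the positivity of the Fej\'er kernel as in \cite{BL,GS}, with a damped propagator in place of the Chebyshev polynomials. The proof of \eqref{e:log2} combines Haagerup's inequality \cite{Ha} with a trace estimate.
\item Some questions remain open. We do not know whether the square in \eqref{e:log2} can be removed at all non-singular energies. We do not claim that the factor $|E_1|$ is optimal, nor that the exponent $\frac12$ is attained for every base graph. Unlike in \eqref{e:lms}, the constants in Theorem~\ref{thm:p} are not explicit.
\end{itemize}

The following example shows that our exponents and hypotheses cannot be improved in general. In particular, it settles a point raised in \cite[Remark 1.4]{LMS}: a bound in terms of $\ell_G$ can fail at an energy which is not an eigenvalue of the cover.

\begin{prp}\label{prp:example}
Let $G_1$ be the square $(a,b,a',b')$ together with the diagonal $bb'$, and let $W_1=0$. Then $0\notin\fP$. For each $m\ge1$, there are lifts $G$ with $\rho_G=2m-1$ and $\ell_G$ arbitrarily large, which carry a normalized eigenfunction of eigenvalue $0$ with
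\[
\|\psi\|_p=(2m)^{\frac1p-\frac12}\qquad\text{for all }2<p\le\infty\,.
\]
\end{prp}

\begin{proof}
The lifts of the square are lines which partition the vertices of $\cT$. Let $u\in\ell^2(\cT)$ satisfy $\cA_\cT u=0$. By the equations over $a$ and $a'$, along each line $|u|$ takes the same value at all vertices over $b$ and $b'$. This value must be $0$. The equations over $b$ and $b'$ then give the same conclusion over $a$ and $a'$. Hence $0\notin\fP$.

Take a lift $G'$ of girth $g\ge12m$; lifts of arbitrarily large girth exist \cite[Section 2]{BGM}. Choose a path $x_{-1},x_0,\dots,x_{4m}$ in $G'$ which winds over the square. Replace the edges $x_{-1}x_0$ and $x_{4m-1}x_{4m}$ by $x_{4m-1}x_0$ and $x_{-1}x_{4m}$. The result again covers $G_1$ and contains the cycle $Z=(x_0,\dots,x_{4m-1})$. Let $G$ be the component of $Z$.

Any other cycle of $G$ uses an edge of $G'$ which is not on the path. Replacing the two new edges by subpaths turns it into a closed walk in $G'$ which uses that edge exactly once. So this cycle has length at least $g-8m$. It follows that $\rho_G=2m-1$. A ball of radius $\ell$ with two cycles contains two cycles of length at most $2\ell+1$, so $\ell_G\to\infty$ as $g\to\infty$.

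Finally, let $\psi=(2m)^{-1/2}$ on the vertices of $Z$ over $a$, $\psi=-(2m)^{-1/2}$ on those over $a'$, and $\psi=0$ elsewhere. Since $a$ and $a'$ have degree $2$, we have $\cA_G\psi=0$.
\end{proof}

\section{Linking the eigenfunctions to quadratic forms on the cover}

Let $D$ be the maximal degree and $M=2(D+\|W_1\|_\infty)$. Every eigenvalue of $H_G$ satisfies $|\lambda|\le M/2$, and we fix such a $\lambda$. In this section and the next, $c$ and $C$ denote positive constants depending only on $(G_1,W_1)$. We write $\bar e$ for the reversal of $e\in B$, and
\[
N=|B|=2|E_1|=\sum_{x\in V_1}\deg x\,.
\]

For $x\in V_1$ with set of neighbours $\cN_x$, consider the Euclidean space of local solutions
\[
L_x=\Big\{u\in\R^{\{x\}\cup\cN_x}:\sum_{y\sim x}u(y)=(\lambda-W_1(x))\,u(x)\Big\}\,.
\]
It has dimension $\deg x$. Since $\deg x\ge2$, the restriction $L_x\to\R^{\{x,y\}}$ is onto for each $y\sim x$.

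A \emph{family} $Q=(Q_e)_{e\in B}$ assigns to each directed edge $(x,y)$ a non-negative quadratic form $Q_{xy}$ on $\R^{\{x,y\}}$. One should think of $Q_{xy}$ as a lower bound on the mass of a solution in the cone $\cC_{xy}$, in terms of its values at $x$ and $y$. We identify forms with symmetric matrices and order families edge by edge. A family is \emph{positive} if all its forms are positive definite. Define a new family $F(Q)$ by
\[
F(Q)_{xy}(\xi)=\min\Big\{u(y)^2+\sum_{w\in\cN_y\setminus\{x\}}Q_{yw}(u)\ :\ u\in L_y,\ u=\xi\text{ on }\{x,y\}\Big\}\,.
\]
As a minimum of increasing affine functions of $Q$, the map $F$ is increasing and concave. The families $F^r(0)$ increase with $r$. They are positive for $r\ge2$, because
\begin{equation}\label{e:F2}
F^2(0)_{xy}(\xi)=\xi(y)^2+\frac{\big((\lambda-W_1(y))\xi(y)-\xi(x)\big)^2}{\deg y-1}\,.
\end{equation}

For a positive family $Q$, define a positive definite form on $L_x$ and a number $K(Q)$ by
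\[
A_x(Q)(u)=u(x)^2+\sum_{y\sim x}Q_{xy}(u)\,,\qquad K(Q)=\sum_{x\in V_1}\ \max_{0\ne u\in L_x}\frac{u(x)^2}{A_x(Q)(u)}\,.
\]
Clearly $K$ is decreasing, and $K(tQ)\le K(Q)/t$ for $0<t\le1$.

\begin{lem}\label{lem:link}
If $H_G\psi_\lambda=\lambda\psi_\lambda$, $\|\psi_\lambda\|_2=1$ and $2\le r\le\rho_G(x)$, then $|\psi_\lambda(x)|^2\le K(F^r(0))$.
\end{lem}

\begin{proof}
Let $u$ be a real solution of $H_\cT u=\lambda u$, and let $(v,w)$ be a lift of $e\in B$. By induction on $r$, the value of $F^r(0)_e$ on $(u(v),u(w))$ is at most the sum of $u^2$ over the vertices of the cone at distance at most $r$ from $v$. Summing over $w\sim v$, we get
\[
u(v)^2\le K(F^r(0))\sum_{d(v,v')\le r}u(v')^2\,.
\]
Apply this to the real and imaginary parts of $\psi_\lambda\circ\pi$, with $\pi(v)=x$. The claim follows since $\pi$ is injective on $B_\cT(v,r)$.
\end{proof}

We must therefore show that $K(F^r(0))\lesssim1/r$. For a positive family, we introduce the Bethe functional
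\[
\Phi(Q)=\sum_{x\in V_1}\log\det A_x(Q)-\sum_{\{e,\bar e\}\in E_1}\log\det(Q_e+Q_{\bar e})
\]
and the matrices
\[
\Delta_e(Q)=(Q_e+Q_{\bar e})^{-1}-(Q_e+F(Q)_{\bar e})^{-1}\,.
\]

\begin{lem}\label{lem:id}
For any positive family $Q$ and any variation $X=(X_e)$,
\begin{equation}\label{e:id}
\dd\Phi(Q)[X]=-\sum_{e\in B}\tr\big(X_e\Delta_e(Q)\big)\qquad\text{and}\qquad K(Q)=\sum_{e\in B}\tr\big(Q_e\Delta_e(Q)\big)\,.
\end{equation}
\end{lem}

\begin{proof}
Let $e=(x,y)$, let $R_e:L_x\to\R^{\{x,y\}}$ be the restriction, and write $A_x=A_x(Q)$. The minimum of $A_x(u)$ under the constraint $R_eu=\xi$ is $Q_e(\xi)+F(Q)_{\bar e}(\xi)$. Since $R_e$ is onto, this means that
\[
R_eA_x^{-1}R_e^{\ast}=(Q_e+F(Q)_{\bar e})^{-1}\,.
\]
The first identity follows by differentiating the determinants.

For the second one, let $k_x$ be the term of $K(Q)$ corresponding to $x$. It is the trace of $A_x^{-1}$ against the form $u(x)^2$. Hence
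\[
\deg x=\tr(A_x^{-1}A_x)=k_x+\sum_{y\sim x}\tr\big(Q_{xy}(Q_{xy}+F(Q)_{yx})^{-1}\big)\,.
\]
Now sum over $x$, and use that $\sum_x\deg x=2|E_1|=\sum_{e\in B}\tr\big(Q_e(Q_e+Q_{\bar e})^{-1}\big)$.
\end{proof}

For $\kappa\ge0$, we call a positive family $Q$ a \emph{$\kappa$-subsolution} if $F(Q)\ge(1+\kappa)Q$. For $\kappa=0$ we simply say \emph{subsolution}. Subsolutions form a convex set, since $F$ is concave, and they satisfy $\Delta_e(Q)\ge0$.

The next lemma is the only place where the hypothesis $\lambda\notin\fP$ is used.

\begin{lem}\label{lem:eta}
If $\lambda\notin\fP$, there is a subsolution $Q$ with $K(Q)\le\frac12$ and $\Phi(Q)\ge-C\cL(\lambda)$.
\end{lem}

\begin{proof}
Let $0<\eta\le1$ and let $(v,w)$ be a lift of $e$. Define $Q_e(\xi)$ as the minimum of
\[
\sum_{v'\in\cC_e}\Big[u(v')^2+\eta^{-2}\big((H_\cT-\lambda)u\big)(v')^2\Big]
\]
over the real $u\in\ell^2(\cC_e\cup\{v\})$ which agree with $\xi$ on $\{v,w\}$. Extending $\xi$ by zero gives $Q_e(\xi)\le C\eta^{-2}|\xi|^2$. The terms at $w$ and at its neighbours in $\cC_e$ control both $u(w)$ and $u(v)$, so $Q_e(\xi)\ge c|\xi|^2$. Therefore $Q$ is positive and
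\[
\Phi(Q)\ge-C-2N\log(1/\eta)\,.
\]
Next, $F(Q)_e(\xi)$ is the same minimum with the additional constraint $((H_\cT-\lambda)u)(w)=0$. So $Q$ is a subsolution.

Let $S=1+\eta^{-2}(H_\cT-\lambda)^2$ and let $v$ be a lift of $x\in V_1$. For $u\in L_x$, the number $A_x(Q)(u)$ is the minimum of $\langle\tilde u,S\tilde u\rangle$ over the $\tilde u\in\ell^2(\cT)$ which agree with $u$ on $v$ and its neighbours. By the Cauchy--Schwarz inequality, $\tilde u(v)^2\le\langle\delta_v,S^{-1}\delta_v\rangle\langle\tilde u,S\tilde u\rangle$. Thus
\[
K(Q)\le\int\frac{\eta^2}{(t-\lambda)^2+\eta^2}\,\dd\mu(t)\,,
\]
where $\mu$ is the sum of the spectral measures of $H_\cT$ at one lift of each $x\in V_1$. The atoms of $\mu$ contribute at most $|V_1|\eta^2\dist(\lambda,\fP)^{-2}$. The non-atomic part has a uniformly continuous distribution function, so its contribution tends to $0$ with $\eta$, uniformly in $\lambda$. It suffices to take $\eta=c\min(1,\dist(\lambda,\fP))$ with $c$ small.
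\end{proof}

\section{The proof for supremum norms}

The argument rests on two inequalities in opposite directions. The first says that $\Phi$ decreases by a definite amount along the iteration as long as $K$ is large. The second bounds the total possible decrease in terms of $K$.

\subsection{One step of the iteration}
We slow down the iteration by setting $F_\kappa=F/(1+\kappa)$. If $Q$ is a $\kappa$-subsolution, then the families $F_\kappa^j(Q)$ increase with $j$ and are all $\kappa$-subsolutions.

\begin{prp}\label{prp:step}
Let $0<\kappa\le1$, let $Q$ be a $\kappa$-subsolution and let $Q'=F_\kappa(Q)$. Then
\[
K(Q)\le\frac{N\kappa}{2}+\frac4\kappa\big(\Phi(Q)-\Phi(Q')\big)\,.
\]
\end{prp}

\begin{proof}
Any family $X$ with $Q\le X\le Q'$ satisfies $F(X)\ge F(Q)=(1+\kappa)Q'\ge(1+\kappa)X$. Hence
\begin{equation}\label{e:Delta}
\begin{split}
\Delta_e(X)&\ge(X_e+X_{\bar e})^{-1}-(X_e+(1+\kappa)X_{\bar e})^{-1}\\
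&\ge\frac\kappa2\,(X_e+X_{\bar e})^{-1}X_{\bar e}\,(X_e+X_{\bar e})^{-1}\,.
\end{split}
\end{equation}
The second inequality reduces to a scalar one by diagonalizing the forms $X_e$ and $X_{\bar e}$ simultaneously. In particular, by \eqref{e:id}, $\Phi$ is decreasing on the order interval $[Q,Q']$.

Let $B_+\subset B$ contain one orientation of each edge. For $0\le s\le1$, put $X^s_e=Q_e+s(Q'_e-Q_e)$ if $e\in B_+$, and $X^s_e=Q_e$ otherwise. By \eqref{e:id} and \eqref{e:Delta},
\begin{align*}
-\frac{\dd}{\dd s}\Phi(X^s)&\ge\frac\kappa2\sum_{e\in B_+}\tr\big((Q'_e-Q_e)(X^s_e+Q_{\bar e})^{-1}Q_{\bar e}(X^s_e+Q_{\bar e})^{-1}\big)\\
&=-\frac\kappa2\,\frac{\dd}{\dd s}\sum_{e\in B_+}\tr\big(Q_{\bar e}(X^s_e+Q_{\bar e})^{-1}\big)\,.
\end{align*}
Integrate, use $\Phi(X^1)\ge\Phi(Q')$, and add the corresponding inequality for $B\setminus B_+$. This yields
\begin{equation}\label{e:step}
\sum_{e\in B}\tr\Big(Q_{\bar e}\big[(Q_e+Q_{\bar e})^{-1}-(Q'_e+Q_{\bar e})^{-1}\big]\Big)\le\frac4\kappa\big(\Phi(Q)-\Phi(Q')\big)\,.
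\end{equation}
By \eqref{e:id}, $K(Q)$ is the left-hand side of \eqref{e:step} with $Q'_e$ replaced by $(1+\kappa)Q'_e$. This replacement increases the term of $e$ by
\[
\sum_{i=1}^2\Big(\frac1{1+t_i}-\frac1{1+(1+\kappa)t_i}\Big)\le\sum_{i=1}^2\frac{\kappa t_i}{(1+t_i)^2}\le\frac\kappa2\,,
\]
where $t_1,t_2>0$ are the eigenvalues of $Q_{\bar e}^{-1}Q'_e$. The claim follows.
\end{proof}

\subsection{The distance to the infimum}
Let $\Phi_\ast$ be the infimum of $\Phi$ over all subsolutions. It need not be attained.

\begin{prp}\label{prp:koebe}
If $Q$ is a subsolution with $K(Q)\le\frac12$, then $\Phi(Q)-\Phi_\ast\le16N\,K(Q)$.
\end{prp}

\begin{proof}
Let $Q'$ be a subsolution with $h:=\Phi(Q)-\Phi(Q')>0$. We must show that $h\le16NK(Q)$. For $t\ge0$, let $Q^t=(Q+tQ')/(1+t)$ and $\varphi(t)=\Phi(Q^t)$. Each $Q^t$ is a subsolution, and
\[
t\,\frac{\dd}{\dd t}Q^t=\frac{t}{(1+t)^2}(Q'-Q)\le\frac{Q^t}{1+t}\,.
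\]
Using \eqref{e:id}, $\Delta_e(Q^t)\ge0$ and $Q^t\ge Q/(1+t)$, we obtain
\begin{equation}\label{e:slope}
-t\varphi'(t)\le\frac{K(Q^t)}{1+t}\le K(Q)\,.
\end{equation}

On the other hand, the powers of $1+t$ cancel in $e^{\varphi(t)}$, which equals
\[
g(t)=\frac{\prod_{x\in V_1}\det\big(A_x(Q)+tA_x(Q')\big)}{\prod_{\{e,\bar e\}\in E_1}\det\big(Q_e+Q_{\bar e}+t(Q'_e+Q'_{\bar e})\big)}\,.
\]
This is a rational function of degree at most $N$, with $g(0)=e^{\Phi(Q)}$ and $g(\infty)=e^{\Phi(Q')}$. It is non-constant, so it has at most $2N-2$ critical values on the Riemann sphere. Hence $(\Phi(Q'),\Phi(Q))$ contains an open interval of length $h/(2N)$ which avoids $\log|w|$ for every critical value $w$. Let $a$ be its midpoint, let $\varrho=\min\big(h/(4N),\pi\big)$, and let $U$ be the open disc of radius $\varrho$ about $a$. The exponential is injective on $U$. Its image contains no critical value of $g$, and contains neither $g(0)$ nor $g(\infty)$.

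Let $t_0>0$ be the first point at which $\varphi(t_0)=a$. Then $\varphi'(t_0)\le0$. Away from its critical values $g$ is a covering map, so there is a holomorphic map $\tau$ on $U$ with $g(\tau(w))=e^w$ and $\tau(a)=t_0$. It is injective and omits $0$ and $\infty$. By Koebe's one-quarter theorem, $\tau(U)$ contains the open disc of radius $\varrho|\tau'(a)|/4$ about $t_0$. This radius is therefore at most $t_0$. Since $\tau'(a)=1/\varphi'(t_0)$, we get from \eqref{e:slope} that
\[
\varrho\le4t_0|\varphi'(t_0)|\le4K(Q)\le2<\pi\,.
\]
Thus $\varrho=h/(4N)$ and $h\le16NK(Q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\lambda\notin\fP$. By Lemma~\ref{lem:eta} and Proposition~\ref{prp:koebe},
\begin{equation}\label{e:inf}
\Phi_\ast\ge-C\cL(\lambda)\,.
\end{equation}
Let $Q$ be a $\kappa$-subsolution with $0<\kappa\le1$. Apply Proposition~\ref{prp:step} to $F_\kappa^j(Q)$ for $0\le j<m$ and take the average. Since $K(F_\kappa^j(Q))$ decreases with $j$, we get
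\begin{equation}\label{e:block}
K\big(F_\kappa^m(Q)\big)\le\frac{N\kappa}2+\frac4{m\kappa}\big(\Phi(Q)-\Phi_\ast\big)\,.
\end{equation}

Put $\kappa_i=2^{-i}/(4N)$. The family $F_{\kappa_0}^2(0)$ is a $\kappa_0$-subsolution. It lies between $\frac14F^2(0)$ and $F^2(0)$, so $\Phi(F_{\kappa_0}^2(0))\le C$ by \eqref{e:F2}. By \eqref{e:inf} and \eqref{e:block}, there is an integer $2\le r_0\le C\cL(\lambda)$ such that $Q^{(0)}=F_{\kappa_0}^{r_0}(0)$ satisfies
\[
K(Q^{(0)})\le\tfrac12=2N\kappa_0\,.
\]
Define inductively
\[
Q^{(i+1)}=F_{\kappa_i}^{m_i}\big(Q^{(i)}\big)\,,\qquad m_i=256N/\kappa_i=2^{10+i}N^2\,.
\]
Each $Q^{(i)}$ is a $\kappa_i$-subsolution. We claim that $K(Q^{(i)})\le2N\kappa_i=2^{-i-1}$. If this holds for $i$, then \eqref{e:block} and Proposition~\ref{prp:koebe} give
\[
K(Q^{(i+1)})\le\frac{N\kappa_i}2+\frac{64N}{m_i\kappa_i}K(Q^{(i)})\le N\kappa_i=2N\kappa_{i+1}\,,
\]
which proves the claim.

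Since $F_\kappa\le F$, we have $Q^{(i)}\le F^{r_i}(0)$ with $r_i=r_0+2^{10}N^2(2^i-1)$. Given $r\ge2r_0$, choose $i$ with $r_i\le r<r_{i+1}$. Then
\[
K(F^r(0))\le2^{-i-1}\le\frac{2^{10}N^2}{r-r_0}\le\frac{2^{11}N^2}{r}=\frac{2^{13}|E_1|^2}{r}\,.
\]
As $2^{13}<100^2$, the theorem follows from Lemma~\ref{lem:link} with $r=\rho_G(x)$. \qed

\section{The proof for $p$-norms and non-localization}

In this section $G_1$ is not a cycle, and constants may also depend on $I$.

\subsection{Estimates on the spectral densities}
Let $\cG^z=(H_\cT-z)^{-1}$. Let $\mu_{vw}$ be the spectral measure of $H_\cT$ for the pair $\delta_v,\delta_w$. It is a real measure of total variation at most $1$. We write $e'\succ e$ if $e'$ starts at the terminus of $e$ and $e'\ne\bar e$. We need the standard identities \cite[Section 2]{LMS}: for $e=(x,y)$,
\begin{equation}\label{e:rec}
\frac1{\zeta_e}=z-W_1(y)-\sum_{e'\succ e}\zeta_{e'}\,,\qquad1-\zeta_e\zeta_{\bar e}=-\frac{\zeta_e}{\cG^z(\tilde y,\tilde y)}=-\frac{\zeta_{\bar e}}{\cG^z(\tilde x,\tilde x)}\,,
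\end{equation}
where $\tilde x,\tilde y$ are lifts of $x,y$, and
\begin{equation}\label{e:prod}
\cG^z(v,w)=\cG^z(v,v)\,\zeta_{e_1}\cdots\zeta_{e_r}
\end{equation}
if the path from $v$ to $w$ projects to $e_1,\dots,e_r$. Being algebraic, each $\zeta_e$ has a convergent Puiseux expansion at every real point.

\begin{lem}\label{lem:density}
Under the assumptions of Theorem~\ref{thm:p}, there is $0<\theta\le\frac12$ such that the following holds for all $\lambda\in I$.
\begin{enumerate}[\rm (i)]
\item On $J=[\lambda-\theta,\lambda+\theta]$, each $\mu_{vw}$ has a density $f_{vw}$, and for all $t\in J$ and $r\ge0$,
\[
|f_{vw}(t)|\le Ce^{-c\,d(v,w)}\,,\qquad\sum_{w:\,d(v,w)=r}|f_{vw}(t)|^2\le C\,.
\]
\item If $I\cap\sigma(H_\cT)$ is contained in the bulk, then $f_{vw}$ extends holomorphically to a neighbourhood of the disc $|z-\lambda|\le\theta$, and $|f_{vw}|\le C$ on this disc, uniformly in $v,w$.
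\end{enumerate}
\end{lem}

\begin{proof}
By compactness, it suffices to work near a point $\lambda_0\in I$. If $\lambda_0\notin\sigma(H_\cT)$, then $f_{vw}=0$ near $\lambda_0$. So we assume that $\lambda_0\in\sigma(H_\cT)$.

(i) We use the conservation of current, as in \cite[\S5.2]{LMS}. Let $z\in\C^+$ be close to $\lambda_0$. The $\zeta_e$ are bounded, so \eqref{e:rec} gives $c\le|\zeta_e|\le C$. Put $b_e=-\Im\zeta_e>0$ and $P(e,e')=|\zeta_e|^2b_{e'}/b_e$ for $e'\succ e$. Taking imaginary parts in \eqref{e:rec},
\begin{equation}\label{e:sub}
\sum_{e'\succ e}P(e,e')=1-\frac{|\zeta_e|^2\Im z}{b_e}<1\,.
\end{equation}
In particular $b_e\ge c\,b_{e'}$ whenever $e'\succ e$. Any two directed edges of $G_1$ are joined by a non-backtracking walk \cite[Lemma 3.1]{OW}, so all the $b_e$ are comparable. Hence $P(e,e')\ge c$. By \eqref{e:sub}, $P(e,e')\le1-c$ when the terminus of $e$ has degree at least $3$. A non-backtracking walk meets such a vertex at least once in every $|V_1|$ steps. Now
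\[
|\zeta_{e_1}\cdots\zeta_{e_r}|^2=\frac{b_{e_1}|\zeta_{e_r}|^2}{b_{e_r}}\prod_{i=1}^{r-1}P(e_i,e_{i+1})\,,
\]
and therefore
\begin{equation}\label{e:decay}
|\zeta_{e_1}\cdots\zeta_{e_r}|\le Ce^{-cr}\,,\qquad\sum_{e_1,\dots,e_r}|\zeta_{e_1}\cdots\zeta_{e_r}|^2\le C\,,
\end{equation}
where the sum runs over the non-backtracking walks of length $r$.

The diagonal entries $\cG^z(v,v)$ are bounded too. Indeed, they are comparable to each other by \eqref{e:rec}. If they tended to infinity along a sequence of points $z$, then $\zeta_e\zeta_{\bar e}\to1$ for all $e$. This contradicts \eqref{e:decay}, applied to a long walk and its reversal. Claim (i) now follows from \eqref{e:prod} and Stieltjes inversion, with $f_{vw}(t)=\frac1\pi\Im\cG^{t+\ii0}(v,w)$.

(ii) We first check that for $z\in\C^+$, the first equation of \eqref{e:rec} has only one solution with all imaginary parts negative. Let $\zeta,\zeta'$ be two such solutions, with associated quantities $b,P$ and $b',P'$. We have $\zeta_e-\zeta'_e=\zeta_e\zeta'_e\sum_{e'\succ e}(\zeta_{e'}-\zeta'_{e'})$. So $\gamma_e=|\zeta_e-\zeta'_e|(b_eb'_e)^{-1/2}$ satisfies
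\[
\gamma_e\le\sum_{e'\succ e}\big(P(e,e')P'(e,e')\big)^{1/2}\gamma_{e'}\,.
\]
By \eqref{e:sub} and the Cauchy--Schwarz inequality, $\max_e\gamma_e=0$.

Now let $\lambda_0$ be in the bulk. Write $\zeta_e(z)=\phi_e((z-\lambda_0)^{1/\nu})$, with $\nu\ge1$ an integer, $\phi_e$ holomorphic near $0$ and $\Im\phi_e(0)<0$. By analytic continuation, $\phi(u)$ solves the first equation of \eqref{e:rec} at $z=\lambda_0+u^\nu$ for all small $u$. When $u^\nu\in\C^+$, uniqueness shows that $\phi(u)$ depends only on $u^\nu$. Hence the $\zeta_e$ extend holomorphically across $\lambda_0$.

The same is true of $\cG^z(v,v)$, whose reciprocal is holomorphic by \eqref{e:rec} and non-zero at $\lambda_0$. On a small enough disc we have $|\zeta_e(z)|\le e^{c}|\zeta_e(\lambda_0)|$, with $c$ as in \eqref{e:decay}. So the continuation of $\cG^z(v,w)$ is bounded on this disc, uniformly in $v,w$. The required extension of $f_{vw}$ is $\frac1{2\pi\ii}\big(\cG^z(v,w)-\overline{\cG^{\bar z}(v,w)}\big)$.
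\end{proof}

\subsection{From the tree to the finite graph}
Let $x,y\in G$ and let $\tilde x$ be a lift of $x$. For $r\le\ell_G$, at most two lifts of $y$ lie at distance $r$ from $\tilde x$, as in \cite[Remark 3.1]{LMS}. Indeed, they correspond to non-backtracking walks inside a ball with at most one cycle. In the universal cover of such a ball, the lifts of $y$ are either unique or equally spaced along a line. In particular, for $n\le\ell_G$ the set
\[
\Gamma_n(x,y)=\{w\in\pi^{-1}(y):d(\tilde x,w)\le n\}
\]
has at most $2n+1$ elements.

Put $\beta=4M+4M^2$ and $c_0=1/(2\beta+3)$.

\begin{lem}\label{lem:transfer}
Let $|\lambda|\le M/2$ and $1\le s\le c_0\ell_G$. Let $f$ be an entire function with $|f(z)|\le e^{\beta s}$ for $|z-\lambda|=2M$. Then for $n=\lceil2(\beta+1)s\rceil\le\ell_G$,
\[
\Big|f(H_G)(x,y)-\sum_{w\in\Gamma_n(x,y)}f(H_\cT)(\tilde x,w)\Big|\le Cse^{-s}\,.
\]
\end{lem}

\begin{proof}
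The left-hand side vanishes if $f$ is a polynomial of degree at most $n$. Both spectra lie in $|z-\lambda|\le M$. By Cauchy's estimates, on this disc $f$ differs from its Taylor polynomial of degree $n$ at $\lambda$ by at most $e^{\beta s}2^{-n}\le e^{-s}$. The total error is thus at most $(2n+2)e^{-s}$.
\end{proof}

From now on, we write
\[
h=\chi_\Lambda\psi_\lambda\,,\qquad\varepsilon=\|h\|_2^2\,,\qquad R=1+\log|\Lambda|\,.
\]
Then $\|h\|_1^2\le|\Lambda|\varepsilon$ and $\langle h,\psi_\lambda\rangle=\varepsilon$. So for any function $f\ge0$ on $\R$,
\begin{equation}\label{e:pos}
f(\lambda)\,\varepsilon^2\le\langle h,f(H_G)h\rangle\,.
\end{equation}

\subsection{Non-localization in the bulk}
We prove \eqref{e:log1}. Consider the damped propagator
\[
g_s(z)=\exp\big(s\,[\ii(z-\lambda)-(z-\lambda)^2]\big)\,.
\]
We have $|g_s|\le e^{-\theta^2s}$ on $\R\setminus J$. The same bound holds on the upper half of the circle $|z-\lambda|=\theta$. Indeed, if $\eta=\Im z\in[0,\frac12]$, then $|g_s(z)|=\exp(-s[\theta^2+\eta-2\eta^2])$ there. By Lemma~\ref{lem:density}\,(ii), the integral $\int_Jg_sf_{vw}\,\dd t$ can be moved to this half circle. Hence $|g_s(H_\cT)(v,w)|\le Ce^{-\theta^2s}$ for all $v,w$. With $\alpha=\theta^2/2$, Lemma~\ref{lem:transfer} gives the dispersive estimate
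\begin{equation}\label{e:disp}
|g_s(H_G)(x,y)|\le Ce^{-\alpha s}\qquad\text{for }1\le s\le c_0\ell_G\,.
\end{equation}

Take $s=R/\alpha$ and $m=1+\lfloor c_0\ell_G/s\rfloor$. The harmonic function
\[
\omega\longmapsto1+2\sum_{j=1}^{m-1}\Big(1-\frac jm\Big)\Re\omega^j
\]
is the Fej\'er kernel on the unit circle, so it is non-negative on the closed unit disc. Since $|g_s|\le1$ on $\R$ and $g_s^j=g_{js}$, the function
\[
f(t)=1+2\sum_{j=1}^{m-1}\Big(1-\frac jm\Big)\Re g_{js}(t)
\]
is non-negative on $\R$, and $f(\lambda)=m$. By \eqref{e:pos} and \eqref{e:disp},
\[
m\varepsilon^2\le\varepsilon+C|\Lambda|\varepsilon\sum_{j\ge1}e^{-jR}\le C'\varepsilon\,.
\]
As $m\ge c_0\alpha\ell_G/R$, this proves \eqref{e:log1}. \qed

\subsection{Proof for $p$-norms}
We first prove \eqref{e:log2}. Write $\ell=\ell_G$, and put $q=\lceil R\rceil$ and $r=\lceil R/c\rceil$, with $c$ as in Lemma~\ref{lem:density}\,(i). Since $\varepsilon\le1$, we may assume that $\ell$ is large and that $2qr\le\ell$. Let $s=c_0\ell$ and
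\[
f(z)=\Big(\frac{\sin s(z-\lambda)}{s(z-\lambda)}\Big)^2e^{-s(z-\lambda)^2}\,.
\]
This function satisfies the hypothesis of Lemma~\ref{lem:transfer}. Moreover $f\ge0$ on $\R$, $f(\lambda)=1$, $\int_\R f\le\pi/s$, and $f\le e^{-\theta^2s}$ on $\R\setminus J$. So $f(H_\cT)(v,w)$ differs by at most $e^{-\theta^2s}$ from $k(v,w)=\int_Jf\,\dd\mu_{vw}$. By Lemma~\ref{lem:density}\,(i) and Minkowski's inequality, for all $j\ge0$,
\begin{equation}\label{e:k}
|k(v,w)|\le\frac C\ell\,e^{-c\,d(v,w)}\,,\qquad\sum_{w:\,d(v,w)=j}|k(v,w)|^2\le\frac C{\ell^2}\,.
\end{equation}

Let $\widetilde T(v,w)=|k(v,w)|$ if $d(v,w)\le r$, and $\widetilde T(v,w)=0$ otherwise. This kernel is symmetric and invariant under the automorphisms of $(\cT,\cW)$. It therefore projects to a symmetric kernel $T(x,y)=\sum_{w\in\pi^{-1}(y)}\widetilde T(\tilde x,w)$ on $G$, and $T^j$ is the projection of $\widetilde T^j$. By Lemma~\ref{lem:transfer}, \eqref{e:k} and the count of lifts,
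\[
|f(H_G)(x,y)|\le T(x,y)+\frac C\ell\,e^{-cr}+C\ell e^{-\theta^2s}\le T(x,y)+\frac{C'}{\ell\,|\Lambda|}\,.
\]
In the last step we used $cr\ge R$ and $R\le C\sqrt\ell$. Inserting this in \eqref{e:pos}, we obtain
\begin{equation}\label{e:epsT}
\varepsilon\le\|\chi_\Lambda T\chi_\Lambda\|+C'/\ell\,.
\end{equation}

We estimate $\|\widetilde T\|$ first. Haagerup's inequality \cite[Lemma 1.4]{Ha} states that on a free group, convolution by a function $a$ supported on words of length $j$ has norm at most $(j+1)\|a\|_2$. For $a$ supported on words of length at most $r$, the norm is thus at most $(r+1)^{3/2}\|a\|_2$. The deck group of $\cT\to G_1$ is freely generated by the edges outside a spanning tree of $G_1$. Taking a lift of this spanning tree as a fundamental domain, $\widetilde T$ becomes a $|V_1|\times|V_1|$ matrix of convolutions by functions supported on words of length at most $r$. With \eqref{e:k}, we get
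\[
\|\widetilde T\|\le C(r+1)^{3/2}\max_v\|\widetilde T(v,\cdot)\|_2\le\frac{C'R^2}{\ell}\,.
\]
To pass to $G$, we take a trace. The entries of $T$ are non-negative, and $\widetilde T^{2q}(v,w)$ vanishes for $d(v,w)>2qr$. Since $2qr\le\ell$,
\[
\|\chi_\Lambda T\chi_\Lambda\|^{2q}\le\sum_{x\in\Lambda}T^{2q}(x,x)=\sum_{x\in\Lambda}\ \sum_{w\in\Gamma_{2qr}(x,x)}\widetilde T^{2q}(\tilde x,w)\le|\Lambda|\,(4qr+1)\,\|\widetilde T\|^{2q}\,.
\]
As $|\Lambda|\le e^q$ and $r\le Cq$, it follows that $\|\chi_\Lambda T\chi_\Lambda\|\le C\|\widetilde T\|$. Together with \eqref{e:epsT}, this proves \eqref{e:log2}.

Finally, let $a_1\ge a_2\ge\cdots$ be the values of $|\psi_\lambda|$. Applying \eqref{e:log2} to the set of the $j$ largest values gives $j\,a_j^2\le C(1+\log j)^2/\ell$. This settles the case $p=\infty$. For $2<p<\infty$, we get
\[
\|\psi_\lambda\|_p^p\le\Big(\frac C\ell\Big)^{p/2}\sum_{j\ge1}\frac{(1+\log j)^p}{j^{p/2}}\,,
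\]
and the series converges. This completes the proof of Theorem~\ref{thm:p}. \qed

\end{document}
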